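\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Ball}{\mathrm{Ball}}
\newcommand{\Bad}{\mathrm{Bad}}
\newcommand{\dev}{\mathrm{dev}}

\title{Bayesian Persuasion under Exponentially Many\\ Privacy and Fairness Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bayesian persuasion asks how an informed party should disclose information to agents who act on it. When the information concerns people, as in online ad auctions, disclosure must respect privacy and fairness. Differential privacy and individual fairness can be written as ex ante and ex post constraints on posterior beliefs. With $n$ binary attributes, however, there are $2^n$ states of nature and $n2^n$ constraints. Known algorithms either read all the states or rely on special structure.

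We show that a nearly optimal constrained signaling scheme can be run without being written down. For an arbitrary prior and arbitrary bounded payoffs, given by oracles, and a constant number of actions, we give an additive PTAS. It receives the realized state and draws a signal in time polynomial in $n$, from a scheme that satisfies every privacy constraint exactly. In particular, for every fixed privacy level, the Bayes-optimal differentially private mechanism of any such decision problem can be approximated in polynomial time. For pure differential privacy we allow polynomially many actions, in quasi-polynomial time. An unconditional query lower bound rules out an FPTAS in the first case and polynomial time in the second. Finally, we extend the algorithms to Receivers with conflicting interests, to additional ex ante constraints, and to welfare and revenue maximization in ad auctions.
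\end{abstract}

\section{Introduction}
An organization that holds data about people can influence others by choosing what to tell them. A platform describes a user to advertisers, a hospital reports on its patients, and an agency advises an employer about an applicant. In the model of Kamenica and Gentzkow~\cite{KG}, the informed party, \emph{Sender}, commits to a \emph{signaling scheme}, which is a randomized map from \emph{states of nature} to signals. The other party, \emph{Receiver}, sees the signal, forms a posterior belief and acts.

In these examples Sender may not use every scheme. Babichenko, Talgam-Cohen and Zabarnyi~\cite{BTZ} model the restrictions by \emph{ex ante} constraints, which bound a function of the posterior in expectation, and \emph{ex post} constraints, which bound it always. They give an additive FPTAS for a constant number of states. In the applications, though, a state is a long list of attributes or records, so the number of states is exponential. The standard notions of privacy and of fairness to individuals then impose exponentially many constraints, one for each ordered pair of similar states. Even with two actions, the optimal scheme solves a linear program (LP) of exponential size. We ask whether Sender can nevertheless act almost optimally in polynomial time.

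\subsection{Our Contribution}
We answer this question affirmatively, with no structural assumption on the prior or on the payoffs. We study \emph{local constraints}: the states are the vertices of a graph of maximum degree $n$, and adjacent states must have similar signal distributions. This family contains pure and approximate differential privacy, as well as individual fairness with respect to a graph metric.

{\bf Our results and paper organization.} Let $N$ be the number of actions, $\delta$ the additive error, and $\rho$ the margin of the constraints; for $\epsilon$-differential privacy, $\rho=\min\{\epsilon,1\}$. Section~\ref{sec:model} presents the model and its motivations. Section~\ref{sec:comp} contains our main result, an algorithm that runs a $\delta$-optimal valid scheme in time
\[
n^{\poly(N,\,1/\rho,\,1/\delta)},
\]
whatever the number of states. To our knowledge, no algorithm subexponential in $n$ was known for general priors and payoffs on $\{0,1\}^n$, even for $N=2$. For ex post local constraints, the same section gives running time $2^{\poly(\log n,\log N,1/\rho,1/\delta)}$. Section~\ref{sec:lower} shows that $n^{\Omega(\epsilon^{-1}\log(N/\delta))}$ oracle calls are necessary. Thus, the exponent must depend on all three parameters, and quasi-polynomial time is unavoidable for $N=n$. Section~\ref{sec:strategic} treats conflicting interests, private signals to several Receivers, and further ex ante constraints. Subsection~\ref{sub:app} applies the results to ad auctions.

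{\bf Technical challenges.} The usual way to handle many states is to solve the problem on a sample from the prior~\cite{DX}. A sample typically contains no adjacent states, so it says nothing about local constraints, which must hold even at states of probability zero. Solving the LP on a ball around the realized state also fails, since the solutions for two adjacent centers need not be compatible.

We instead define one global randomized process on all the states and evaluate it only where needed. The process is a Frank--Wolfe iteration with exponential penalties, followed by a local repair that makes every constraint hold exactly. It takes $\Theta(\log n)$ rounds, so direct simulation would cost $n^{\Theta(\log n)}$. To reach polynomial time, each state consults only constantly many random constraints per round. We sample these constraints without computing most of their current weights, by discarding candidates on the basis of older and cheaper weights.

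Many actions raise a different difficulty: probabilities as small as $1/N$ must be correct up to a multiplicative factor. Here we reduce the problem to a convex packing problem, which we solve by a multiplicative fixed-point iteration.

\subsection{Related Work}
Constrained information design is studied in~\cite{BTZ,DS}. Dughmi and Xu~\cite{DX} run nearly optimal unconstrained schemes on exponentially large state spaces. Badanidiyuru, Bhawalkar and Xu~\cite{BBX} do so for ad auctions, in an access model like ours.

The LP for an optimal differentially private mechanism is classical, and Hardt and Talwar~\cite{HT} point out its prohibitive size. For a count query, the geometric mechanism solves it for all priors at once~\cite{GRS}, but such universal solutions do not exist in general~\cite{BN}. The same LP defines optimal individually fair classifiers~\cite{DHPRZ} and optimal mechanisms for metric privacy, where its size remains an obstacle~\cite{BCP,LOQ}.

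Three lines of work are closest to ours. (a)~Pan, Wu, Xu and Zheng~\cite{PWXZ} study differentially private persuasion and connect it to the constraints of~\cite{BTZ}. Following Schmutte and Yoder~\cite{SY}, they obtain polynomial time under symmetry conditions that collapse the state space. We need no such conditions, but our guarantee is approximate. (b)~Local Lipschitz filters~\cite{JR,LLRV} and privacy wrappers~\cite{LRSS} privately evaluate a black-box function by inspecting a neighborhood of the input. Their accuracy is measured through the sensitivity of that function or its distance from being Lipschitz, whereas we compete with the best private mechanism. Our lower bound uses hidden pairs of nearby points, as in~\cite{LLRV}. (c)~Our algorithms are local computation algorithms~\cite{RTVX}. The second one directly simulates a distributed algorithm, following~\cite{PR}. The first one uses an idea of Ghaffari~\cite{Gha} for maximal independent set: a vertex may read exponentially many messages if they are correspondingly old. See also~\cite{KMNT,CR} for matchings. We turn this idea into a sampling routine for a first-order method.

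The Frank--Wolfe method~\cite{FW}, exponential penalties~\cite{PST} and multiplicative methods for packing problems~\cite{LN,AO} are standard tools. We prove the versions that we need.

\section{Our Model}\label{sec:model}
\subsection{Bayesian Persuasion Preliminaries}
Let $\Omega$ be a finite set of states with prior $p$. A \emph{signaling scheme} with a finite signal set $A$ is a map $\varphi:\Omega\to\Delta(A)$. We write $\varphi_v$ for the signal distribution at state $v$. Sender commits to $\varphi$, observes $\omega\sim p$ and sends $a\sim\varphi_\omega$. Receiver then holds the posterior $q_a\in\Delta(\Omega)$. A \emph{garbling} of $\varphi$ applies to its signal a random map that does not depend on the state.

For $w:\Omega\times A\to\mathbb{R}$, put
\[
\val_w(\varphi):=\E_{\omega\sim p,\,a\sim\varphi_\omega}[w(\omega,a)].
\]
We first maximize $\val_w$ for a \emph{payoff function} $w$ with values in $[0,1]$, where $N:=|A|\ge2$. This is Sender's problem when signals recommend actions and Receiver shares his payoff. Section~\ref{sec:strategic} reduces the case of conflicting interests to this one.

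\subsection{Local Constraints}
Let $G$ be an undirected graph on $\Omega$ with maximum degree at most $n$, where $n\geq2$. Denote its graph distance by $\dist$. The ball $\Ball(v,R)$ of radius $R$ around $v$ has at most $n^{R+1}$ states.

\begin{definition}[Local constraints]\label{def:local}
Each edge $\{x,v\}$ carries numbers $\epsilon_{xv}\ge0$ and $\tau_{xv}\in[0,1]$. A scheme is \emph{valid} if for every edge, in both orientations,
\[
\varphi_x(S)\le e^{\epsilon_{xv}}\varphi_v(S)+\tau_{xv}\qquad\text{for all }S\subseteq A.
\]
The constraints have \emph{margin} $\rho\in(0,1]$ if $\epsilon_{xv}+\tau_{xv}\ge\rho$ on every edge. They are \emph{ex post} if $\tau_{xv}=0$ on every edge.
\end{definition}

Convex combinations and garblings of valid schemes are valid. Let $\OPT_w$ be the maximum of $\val_w$ over the valid schemes with signal set $A$.

\begin{observation}[cf.~\cite{PWXZ}]
If $p$ has full support, local constraints are convex ex ante constraints in the sense of~\cite{BTZ}. Those with $\tau_{xv}=0$ are ex post constraints in that sense.
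\end{observation}

To see this, take $f(q):=\max\{0,\,q(x)/p(x)-e^{\epsilon_{xv}}q(v)/p(v)\}$. By Bayes' law, $\E[f(q_a)]=\max_S\big(\varphi_x(S)-e^{\epsilon_{xv}}\varphi_v(S)\big)$. The constraint therefore reads $\E[f(q_a)]\le\tau_{xv}$. For $\tau_{xv}=0$ it says that $f(q_a)\le 0$ always.

\subsection{Motivation for Local Constraints}
{\bf Private data analysis.} Let a state be a database of $n$ one-bit records and let $G$ be the hypercube. With parameters $(\epsilon,\tau)$ on every edge, validity is $(\epsilon,\tau)$-differential privacy~\cite{DMNS}. The records may be arbitrarily correlated. Records from a larger alphabet only multiply the degree by the alphabet size.

{\bf Online ad auctions.} Let a state be one user's profile of $n$ attributes. As noted in~\cite{BTZ}, personalization requires the profile to affect the signal substantially. Local constraints on the hypercube permit this. They protect each single attribute, at a level that may vary between attributes, while distant profiles can receive very different signals.

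{\bf Individual fairness.} Dwork et al.~\cite{DHPRZ} require that similar individuals get similar distributions over outcomes. For similarity given by a shortest-path metric, their two conditions are the cases $\tau\equiv0$ and $\epsilon\equiv0$ of Definition~\ref{def:local}.

\section{Computational Aspects}\label{sec:comp}
A scheme is too large to output, so we ask to run it, as in~\cite{DX,BBX}. A randomized algorithm \emph{implements} $\varphi$ if, on every input $\omega$, its output has distribution $\varphi_\omega$. There is no preprocessing and no memory between runs. Given a state $v$, oracles return its incident edges with their parameters, the payoffs at $v$, and $p(v)$ up to a common unknown factor. Only Section~\ref{sec:strategic} also needs samples from $p$. We charge unit time for an oracle call, a comparison of states, an elementary real operation (including $\exp$ and $\ln$) and a uniform draw from $[0,1]$. Throughout, $\delta\in(0,\frac12]$.

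We begin with a special case of the two theorems below.

\begin{corollary}[of Theorems~\ref{thm:ptas} and~\ref{thm:qptas}]
Fix $\epsilon>0$, $\tau\in[0,1]$ and $\delta$. For every prior on $\{0,1\}^n$ and every payoff function, some $(\epsilon,\tau)$-differentially private mechanism is within $\delta$ of the best such mechanism and can be run in time:
\begin{enumerate}
\item $\poly(n)$, if $N$ is constant.
\item $n^{\poly(\log n)}$, if $N=\poly(n)$ and $\tau=0$.
\end{enumerate}
\end{corollary}

\subsection{Approximation Schemes}
\begin{theorem}[An additive PTAS under local constraints]\label{thm:ptas}
Suppose that the constraints have margin $\rho$, and let $\lambda:=N/(\rho\delta)$. A valid scheme with value at least $\OPT_w-\delta$ can be implemented in time $n^{O(\lambda^3\log^2\lambda)}$.
\end{theorem}

\begin{theorem}[A quasi-polynomial scheme for many signals]\label{thm:qptas}
Suppose that the constraints are ex post and have margin $\rho$. A valid scheme with value at least $\OPT_w-\delta$ can be implemented in time $2^{\poly(\log n,\log N,1/\rho,1/\delta)}$.
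\end{theorem}

Both proofs use a descent lemma. It requires a step direction whose error is small only relative to the current total penalty weight.

\begin{lemma}\label{lem:descent}
Let $X$ be a convex set and let $L:X\to[0,1]$ be affine. Let $g_j:X\to\mathbb{R}$ be finitely many affine functions with $|g_j(y)-g_j(z)|\le2$ on $X$. Let $\mu_j\ge0$ satisfy $\sum_j\mu_j\le D$, where $D\ge1$. For $\sigma\in(0,\frac12]$ set
\[
K:=\frac2\sigma\ln\frac{4D}\sigma,\qquad \gamma:=\frac{\sigma}{16K},\qquad T:=\Big\lceil\frac1\gamma\ln\frac4\sigma\Big\rceil,
\]
and define
\begin{align*}
\Phi(z)&:=L(z)+\sum\nolimits_j\mu_je^{Kg_j(z)}, & W_j(z)&:=K\mu_je^{Kg_j(z)},\\
H_z(y)&:=L(y)+\sum\nolimits_jW_j(z)g_j(y), & \Lambda(z)&:=\sum\nolimits_jW_j(z).
\end{align*}
Suppose that $z^0,z^*\in X$ satisfy $g_j\le-\sigma$ for all $j$. Let $z^{t+1}:=(1-\gamma)z^t+\gamma y^t$, where the random points $y^t\in X$ satisfy, conditionally on the earlier rounds,
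\begin{equation}\label{eq:dir}
\E[H_{z^t}(y^t)]\le H_{z^t}(z^*)+\tfrac\sigma4\big(1+\Lambda(z^t)\big).
\end{equation}
Then $\E[\Phi(z^T)]\le L(z^*)+\sigma$. Moreover, each $W_j$ changes by a factor of at most $e^{\sigma/8}$ per round.
\end{lemma}

\begin{proof}
Write $z=z^t$. In one step, $Kg_j$ changes by at most $2K\gamma=\sigma/8$, which proves the last claim. Since $e^s\le1+s+s^2$ for $|s|\le1$, and $4K\gamma=\sigma/4$,
\[
\Phi(z^{t+1})\le\Phi(z)+\gamma\Big(H_z(y^t)-H_z(z)+\tfrac\sigma4\Lambda(z)\Big).
\]
By~\eqref{eq:dir}, the conditional expectation of the bracket is at most
\[
L(z^*)-L(z)+\tfrac\sigma4+\sum\nolimits_jW_j(z)\big(g_j(z^*)+\tfrac\sigma2-g_j(z)\big).
\]
By convexity of the exponential, the $j$-th summand is at most $\mu_j(e^{-K\sigma/2}-e^{Kg_j(z)})$. As $De^{-K\sigma/2}=\sigma/4$, we get
\[
\E[\Phi(z^{t+1})]\le(1-\gamma)\E[\Phi(z^t)]+\gamma\big(L(z^*)+\tfrac\sigma2\big).
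\]
The lemma follows from $\Phi(z^0)\le2$ and $(1-\gamma)^T\le\sigma/4$.
\end{proof}

\subsection{Proof of the PTAS}
Each state will choose its direction by sampling constraints in proportion to their weights $W_j(z^t)$. Computing a weight of round $t$ requires recursion of depth $t$, so we cannot afford to compute them all. Algorithm~\ref{alg:race} reads many old weights but few recent ones.

\begin{algorithm}[ht]
\caption{Sampling from slowly changing weights}\label{alg:race}
\textbf{Input}: Access to positive weights $W_j^l$ for $j\in J$ and $0\le l\le t$; a parameter $\alpha\in(0,1)$.
\begin{algorithmic}[1]
\STATE Draw independent exponential variables $E_j$ of mean $1$, and set $I\gets J$.
\FOR{$l=0,\dots,t$}
\STATE Read $W_j^l$ for all $j\in I$.
\STATE $I\gets\{j\in I: E_j/W_j^l\le2^{t-l}\min_{i\in I}E_i/W_i^l\}$.
\STATE If $l<t$ and $|I|>4^{t-l}/\alpha$, abort.
\ENDFOR
\STATE \textbf{return} the element of $I$ (almost surely unique).
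\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:race}
Suppose that $W_j^{l+1}/W_j^l\in[2^{-1/2},2^{1/2}]$ for all $j$ and $l$. Let $j^*$ minimize $E_j/W_j^t$ over $J$, so that $\Pr[j^*=j]$ is proportional to $W_j^t$. Algorithm~\ref{alg:race} aborts with probability at most $\alpha$, and otherwise returns $j^*$. For each $1\le i\le t$, it reads at most $4^i/\alpha$ weights of round $t+1-i$.
\end{lemma}

\begin{proof}
Let $J^l:=\{j\in J:E_j/W_j^l\le2^{t-l}\min_{i\in J}E_i/W_i^l\}$. The ratio of two keys $E_j/W_j^l$ changes by a factor of at most $2$ per round, so $J^{l+1}\subseteq J^l$. In particular, $J^l$ contains the minimizer of round $l+1$. By induction, $I=J^l$ after iteration $l$, and $J^t=\{j^*\}$.

Put $M:=2^{t-l}\geq 1$. Comparing independent exponential variables gives
\[
\Pr[j\in J^l]=\frac{MW_j^l}{MW_j^l+\sum_{i\ne j}W_i^l}\le\frac{MW_j^l}{\sum_iW_i^l}.
\]
Hence $\E|J^l|\le2^{t-l}$. By Markov's inequality, the probability of aborting is at most $\sum_{l<t}\alpha2^{-(t-l)}\le\alpha$. Line~5 enforces the bound on the number of reads.
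\end{proof}

The proof of Theorem~\ref{thm:ptas} has four steps. We define the penalties, show that any scheme can be repaired at a cost bounded by them, choose the directions, and bound the time needed to evaluate the result at one state.

\begin{proof}[Proof of Theorem~\ref{thm:ptas}]
It suffices to achieve error $3\delta$. Put $\sigma:=\delta\rho/(2N)$ and $R:=\lceil1/\sigma\rceil$.

\emph{Step 1: penalties.} Let $X:=\Delta(A)^\Omega$ and $L:=1-\val_w$. For each triple $j=(x,v,S)$ with $x$ adjacent to $v$ and $\emptyset\ne S\subseteq A$, define
\[
g_j(z):=e^{-\epsilon_{xv}}\big(z_x(S)-\tau_{xv}\big)-z_v(S),\qquad \mu_j:=p(\Ball(v,R)).
\]
A scheme is valid exactly when all $g_j\le0$. Each state is counted in at most $D:=2^Nn^{R+2}$ of the $\mu_j$, so $\sum_j\mu_j\le D$.

Let $z^0$ be the scheme that is uniform on $A$ at every state. Then
\begin{equation}\label{eq:slack}
g_j(z^0)\le-\frac{1-e^{-\epsilon_{xv}}(1-\tau_{xv})}{N}\le-\frac{1-e^{-\rho}}N\le-\frac\rho{2N}.
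\end{equation}
Let $\varphi^*$ be an optimal valid scheme and put $z^*:=(1-\delta)\varphi^*+\delta z^0$. Both $z^0$ and $z^*$ satisfy $g_j\le-\sigma$ for all $j$, and $L(z^*)\le1-\OPT_w+\delta$.

\emph{Step 2: repair.} Take any $z\in X$. Let $\Bad$ be the set of states $v$ such that $g_j(z)>0$ for some $j=(x,v,S)$. With $\dist(v,\emptyset)=\infty$, define
\[
\theta_v:=\max\{\delta,\,1-\sigma\cdot\dist(v,\Bad)\},\qquad \varphi_v:=(1-\theta_v)z_v+\theta_vz^0_v.
\]
For $j=(x,v,S)$ we have $|\theta_x-\theta_v|\le\sigma$, and therefore
\[
g_j(\varphi)\le(1-\theta_v)g_j(z)+\theta_vg_j(z^0)+\sigma.
\]
The first term is nonpositive, because $g_j(z)>0$ forces $\theta_v=1$. The second is at most $-\sigma$ by~\eqref{eq:slack}. Thus $\varphi$ is valid.

At every state farther than $R$ from $\Bad$ we have $\theta=\delta$. The other states have total prior mass at most $\sum_{j:g_j(z)>0}\mu_j\le\sum_j\mu_je^{Kg_j(z)}$. Hence
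\begin{equation}\label{eq:repair}
\val_w(\varphi)\ge1-\Phi(z)-\delta.
\end{equation}

\emph{Step 3: directions.} Attach to each state $v$ a list $J_v$ of \emph{terms}, each with a weight and a vector in $[-1,1]^A$. One term has weight $p(v)$ and vector $1-w(v,\cdot)$. In addition, each constraint $j$ involving $v$ gives a term with weight $W_j(z)$, whose vector lists the coefficients of $z_v$ in $g_j$. Discard the terms of weight zero; this does not depend on $z$. Let $\lambda_v$ be the total weight in $J_v$, and let $\bar h_v$ be the weighted average of its vectors. Then
\[
H_z(y)=\text{const}+\sum\nolimits_v\lambda_v\langle\bar h_v,y_v\rangle,\qquad \sum\nolimits_v\lambda_v=1+2\Lambda(z).
\]

Put $\alpha:=\sigma/32$ and $s:=\lceil2\ln(2N)/\alpha^2\rceil$. In round $t$, each state $v$ runs Algorithm~\ref{alg:race} on $J_v$ independently $s$ times, with fresh randomness and with the weights at $z^0,\dots,z^t$. Conditionally on the earlier rounds these weights are fixed, and Lemma~\ref{lem:race} applies because $e^{\sigma/8}\le\sqrt2$. Let $\hat h_v$ be the average of the $s$ returned vectors, where an aborted run contributes the zero vector. Let $y_v^t$ be the point mass on a smallest coordinate of $\hat h_v$. If $J_v$ is empty, put $y_v^t:=z_v^0$.

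By Hoeffding's lemma and the usual bound on a maximum of $2N$ subgaussian variables,
\[
\E\|\hat h_v-\bar h_v\|_\infty\le\sqrt{2\ln(2N)/s}+\alpha\le\sigma/16.
\]
So $\E\langle\bar h_v,y_v^t\rangle\le\min_a\bar h_v(a)+\sigma/8$. Summing with the weights $\lambda_v$ gives~\eqref{eq:dir}. Let $\varphi$ be the repair of $z^T$. Lemma~\ref{lem:descent} and~\eqref{eq:repair} yield
\[
\E[\val_w(\varphi)]\ge\OPT_w-2\delta-\sigma\geq\OPT_w-3\delta.
\]

\emph{Step 4: implementation.} The exponential variables are indexed by a state, a round, a run and a term. Fixing all of them fixes one valid scheme $\varphi$ on all of $\Omega$. On input $\omega$, we compute $\varphi_\omega$ recursively and output a signal drawn from it. Each exponential variable is drawn when first needed and then stored. This implements the scheme $\E[\varphi]$, which is valid by convexity. Rescaling $p$ rescales all the weights equally and changes nothing.

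Let $Q_t$ be the worst-case time to compute $z_v^t$ at one state. Computing the lists, the $\mu_j$ and the weights of round $0$ takes time $D_0=\poly(D)$. A weight of round $l$ needs $z^l$ at no more than two states. By Lemma~\ref{lem:race},
\[
Q_{t+1}\le D_0+Q_t+O(s/\alpha)\sum_{i=1}^t4^iQ_{t+1-i}.
\]
By induction, $Q_t\le D_0M^t$ for some $M=O(s/\alpha)$. Since $N\le1/\sigma$, we have
\[
M=\sigma^{-O(1)},\qquad \ln D=O(\sigma^{-1}\ln n),\qquad T=O\big(\sigma^{-3}\ln(1/\sigma)\ln n\big).
\]
To compute $\varphi_\omega$ we need $z^T$ only on $\Ball(\omega,R+1)$. Looking up stored variables adds polynomial overhead. The total time is $n^{O(\sigma^{-3}\ln^2(1/\sigma))}$.
\end{proof}

\subsection{Proof of the Quasi-polynomial Scheme}
For many signals we exchange the roles of the two kinds of constraints. The privacy constraints become part of the set $X$, and the penalties enforce that the probabilities at each state sum to $1$. Finding a direction is then a packing problem, handled by the next lemma. Its proof is in Appendix~\ref{app:packing}.

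\begin{lemma}\label{lem:packing}
Let $\kappa:\Omega\times\Omega\to[0,1]$ be symmetric, with $\kappa(v,v)=1$. Suppose that $\kappa(x,v)=0$ whenever $\dist(x,v)>R$, and put $D:=n^{R+1}$. Define
\begin{equation}\label{eq:X}
V_x(y):=\sum_{a\in A}\max_{v}\kappa(x,v)y_v(a),\qquad X:=\{y\in\mathbb{R}_{\ge0}^{\Omega\times A}:V_x(y)\le1\text{ for all }x\}.
\end{equation}
Given $c\in\mathbb{R}_{\ge0}^{\Omega\times A}$ and $\beta\in(0,1)$, a deterministic procedure finds $\hat y\in X$ with
\[
\langle c,\hat y\rangle\ge\max_{y\in X}\langle c,y\rangle-6\beta\sum\nolimits_v\max\nolimits_ac_v(a).
\]
It takes $\poly(\log D,\log N,1/\beta)$ rounds. In each round, every state performs a polynomial-time update from the data within distance $2R$. Rescaling $c$ does not change the output.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:qptas}]
It suffices to achieve error $2\delta$. Put
\[
\sigma:=\frac{\delta\rho}{10},\qquad f_0:=\frac\sigma N,\qquad \eta:=\frac{\sigma}{\ln(1/f_0)}\le\sigma,\qquad R:=\Big\lceil\frac{\ln(1/\sigma)}{\eta\rho}\Big\rceil.
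\]
Let $d_\epsilon$ be the shortest-path metric with edge lengths $\epsilon_{xv}$. Set $\kappa(x,v):=e^{-d_\epsilon(x,v)}$ if this number is at least $f_0$, and $\kappa(x,v):=0$ otherwise. A path of length at most $\ln(1/f_0)$ has at most $R$ edges. So $\kappa$ meets the conditions of Lemma~\ref{lem:packing}, and $\kappa(x,\cdot)$ can be computed within $\Ball(x,R)$.

\emph{Step 1: descent.} Take $X$ from~\eqref{eq:X} and write $|z_x|:=\sum_az_x(a)$. The set $X$ is convex, and $|z_x|\le1$ on it. It contains every valid scheme $\varphi$, since $V_x(\varphi)=|\varphi_x|=1$. Apply Lemma~\ref{lem:descent} with $D:=n^{R+1}$, with one penalty for each state $x$, and with
\[
L(z):=1-\sum_{v,a}p(v)w(v,a)z_v(a),\qquad g_x(z):=1-\sigma-|z_x|,\qquad\mu_x:=p(\Ball(x,R)).
\]
Let $z^0$ be the uniform scheme and let $z^*$ be an optimal valid scheme. Both have $g_x=-\sigma$.

Up to an additive constant, $H_z(y)=-\langle c,y\rangle$, where $c_v(a):=p(v)w(v,a)+W_v(z)\geq0$. Moreover, $\sum_v\max_ac_v(a)\le1+\Lambda(z)$. So Lemma~\ref{lem:packing} with $\beta:=\sigma/24$ supplies directions satisfying~\eqref{eq:dir}. We obtain $z:=z^T\in X$ with $\Phi(z)\le1-\OPT_w+\sigma$.

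\emph{Step 2: repair.} Define
\[
m_x(a):=\max\Big\{f_0,\ \max_v\kappa(x,v)z_v(a)\Big\},\qquad \psi_x(a):=f_0^{\eta}\,m_x(a)^{1-\eta}.
\]
Since $z_v(a)\le1$, replacing $\kappa$ by $e^{-d_\epsilon}$ does not change $m$. Hence $\ln m_x(a)$ changes by at most $\epsilon_{xv}$ along an edge, and $\ln\psi_x(a)$ changes by at most $(1-\eta)\epsilon_{xv}$. Also, $f_0\le m_x(a)\le1$ and $f_0^\eta=e^{-\sigma}$, so
\[
e^{-\sigma}z_x(a)\le\psi_x(a)\le m_x(a),\qquad |\psi_x|\le V_x(z)+Nf_0\le1+\sigma.
\]
Let $\Bad:=\{x:g_x(z)>0\}$. Outside $\Bad$ we have $|\psi_x|\ge e^{-\sigma}(1-\sigma)\ge1-2\sigma$. Define
\[
b_x:=(1-\delta)\min\big\{1,\ \sigma e^{\eta\rho\cdot\dist(x,\Bad)}\big\},\qquad \ell_x:=1-b_x|\psi_x|,\qquad \varphi_x(a):=b_x\psi_x(a)+\frac{\ell_x}N.
\]
Clearly $|\varphi_x|=1$. We show that both summands of $\varphi_x(a)$ are positive and change by a factor of at most $e^{\epsilon_{xv}}$ along an edge $\{x,v\}$. This proves that $\varphi$ is a valid scheme.

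For the first summand, $\ln b$ changes by at most $\eta\rho\le\eta\epsilon_{xv}$, as required. For the second, note that $b_x\le\sigma$ on $\Bad$. Thus, at every state,
\[
|\ell_x-(1-b_x)|=b_x\,\big|1-|\psi_x|\big|\le2\sigma.
\]
It follows that $\ell_x\ge\delta-2\sigma\ge\delta/2$. Since $|b_x-b_v|\le\eta\rho\le\sigma$, it also follows that $|\ell_x-\ell_v|\le5\sigma$. Therefore $\ell_x/\ell_v\le1+10\sigma/\delta=1+\rho\le e^{\epsilon_{xv}}$.

At a state $x$ farther than $R$ from $\Bad$, we have $b_x=1-\delta$ and so $\varphi_x\ge(1-\delta-\sigma)z_x$. The other states have prior mass at most $\sum_{x\in\Bad}\mu_x\le\Phi(z)-L(z)$. Hence
\[
\val_w(\varphi)\ge1-\Phi(z)-\delta-\sigma\ge\OPT_w-2\delta.
\]

\emph{Step 3: implementation.} The radius $R$, the number $T$ and the number of rounds in Lemma~\ref{lem:packing} are all polynomial in $\log n$, $\log N$, $1/\rho$ and $1/\delta$. So $\varphi_\omega$ is determined by a ball around $\omega$ whose radius is polynomial in these quantities. We read this ball and simulate the procedure on it. Again, rescaling $p$ changes nothing.
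\end{proof}

\begin{remark}
Theorem~\ref{thm:qptas} also covers the case where $\epsilon_{xv}\ge\rho$ and $\tau_{xv}\le\delta\rho/(2N)$ on every edge, with an additional loss of $\delta$. By~\eqref{eq:slack}, mixing a valid scheme with weight $\delta$ of the uniform one makes it valid for $\tau\equiv0$.
\end{remark}

\section{A Lower Bound}\label{sec:lower}
The next theorem rules out running time $F(1/\delta)\cdot\poly(n)$ for every function $F$, already for $N=2$ and $\epsilon=1$. For $N=n$ and constant $\epsilon$ and $\delta$, it gives $n^{\Omega(\log n)}$. It holds even if the algorithm sees normalized probabilities and can sample from the prior.

\begin{theorem}[A query lower bound]\label{thm:lower}
Consider $\epsilon$-differential privacy on $\{0,1\}^n$, where $n$ exceeds an absolute constant. Let $\epsilon\in(0,1]$ and $\delta\le1/100$, and suppose that
\[
R:=\Big\lfloor\frac1\epsilon\ln\frac{N}{12\delta}\Big\rfloor\le\sqrt n .
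\]
An algorithm that implements a valid scheme of value at least $\OPT_w-\delta$, for every $p$ and $w$, makes at least $\frac1{15}\big(\frac n{eR}\big)^R$ oracle calls in the worst case.
\end{theorem}

When the likely states are far apart, a good scheme must nearly always send each one's preferred signal. When two of them are at distance $R$, privacy forbids this. The algorithm must therefore search a sphere of radius $R$. Appendix~\ref{app:lower} gives the proof.

\section{Conflicting Interests and Ex Ante Constraints}\label{sec:strategic}
We now allow sampling from $p$ and consider two standard forms of Sender's problem.

{\bf Finitely many actions.} There are $r\ge1$ Receivers, with action sets $A_i$ of size at least $2$. Put $A:=\prod_iA_i$ and $N:=|A|$. Sender and the Receivers have utilities $u_s,u_i:\Omega\times A\to[0,1]$. A scheme draws a profile $a$ and privately recommends $a_i$ to Receiver $i$. The local constraints apply to the whole profile, so they protect against Receivers who pool their signals. The total gain from deviating is
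\[
\mathrm{reg}(\varphi):=\sum_i\sum_{b\in A_i}\max_{b'\in A_i}\E\big[\mathbf 1_{\{a_i=b\}}\big(u_i(\omega,b',a_{-i})-u_i(\omega,a)\big)\big].
\]
Let $\OPT$ be Sender's best utility over valid schemes with $\mathrm{reg}(\varphi)=0$. Restricting to recommendations loses nothing, since equilibrium play after any valid scheme is a garbling of that scheme.

{\bf Utilities of posterior means.} Fix features $\xi:\Omega\to[0,1]^d$ and write $\xi(q):=\E_{\omega\sim q}[\xi(\omega)]$. Sender's utility at posterior $q$ is $U(\xi(q))$. Besides the local constraints, he faces $m$ ex ante constraints $\E[F_i(\xi(q_a))]\le c_i$, where $c_i\in[0,1]$. The functions $U,F_i:[0,1]^d\to[0,1]$ are given by oracles and are $1$-Lipschitz in the sup norm. They need not be convex. Assume that some valid scheme satisfies the $m$ constraints, and let $\OPT$ be the supremum of Sender's utility over such schemes, with any finite signal set.

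\begin{theorem}[Approximately optimal persuasion under local constraints]\label{thm:persuasion}
Suppose that the local constraints have margin $\rho$.
\begin{enumerate}
\item With finitely many actions, a valid scheme with $\mathrm{reg}(\varphi)\le\delta$ and $\val_{u_s}(\varphi)\geq\OPT-\delta$ can be implemented in time $n^{\poly(N,1/\rho,1/\delta)}$. If the local constraints are ex post, it can also be implemented in time $2^{\poly(\log n,\log N,1/\rho,1/\delta)}$.
\item With utilities of posterior means, fix $d$, $\rho$ and $\delta$. A valid scheme with utility at least $\OPT-\delta$ that violates each of the $m$ further constraints by at most $\delta$ can be implemented in time $\poly(n,m)$. If some valid scheme satisfies these $m$ constraints with a known constant slack, the violation can be removed.
\end{enumerate}
\end{theorem}

Part~2 parallels the approximation schemes of~\cite{BTZ}, with a constant number of features in place of a constant number of states. Both parts follow from a standard use of no-regret learning, proved in Appendix~\ref{app:hedge}.

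\begin{lemma}\label{lem:hedge}
Let $\mathcal L_1,\dots,\mathcal L_h$ be nonempty sets, each of at most $J$ functions $\Omega\times A\to\mathbb{R}$. Suppose that $\sum_i\max_{\ell\in\mathcal L_i}|\ell(\omega,a)|\le B$ everywhere, where $B\ge1$. Put $\Psi(\varphi):=\sum_i\min_{\ell\in\mathcal L_i}\val_\ell(\varphi)$. A valid scheme that maximizes $\Psi$ up to $\delta$ can be implemented with $\poly(h,\log J,B/\delta)$ samples from $p$ and runs of the algorithm of Theorem~\ref{thm:ptas} (or~\ref{thm:qptas}) with error $\delta/(4B)$. The time overhead is $\poly(h,J,B/\delta)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:persuasion}]
For part~1, take $\Psi:=\val_{u_s}-\frac2\delta\mathrm{reg}$. It has the form required by Lemma~\ref{lem:hedge}, with $B=1+2r/\delta$ and $r\le\log_2N$. The output satisfies $\Psi\ge\OPT-\delta$. Hence $\val_{u_s}\ge\OPT-\delta$ and $\frac2\delta\mathrm{reg}\le1+\delta\le2$.

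For part~2, put $\eta:=\delta^2/10$. Let $A\subseteq[0,1]^d$ be a grid of constant size that comes within $\eta$ of every point. For a scheme with signals in $A$, define
\begin{align*}
\dev(\varphi)&:=\sum_{b\in A}\big\|\E[\mathbf 1_{\{a=b\}}(\xi(\omega)-b)]\big\|_\infty=\E\|\xi(q_a)-a\|_\infty,\\
\Psi(\varphi)&:=\E[U(a)]-\tfrac2\delta\max\big\{0,\max\nolimits_i(\E[F_i(a)]-c_i)\big\}-\big(1+\tfrac2\delta\big)\dev(\varphi).
\end{align*}
This $\Psi$ has the required form, with $B=2+4/\delta$. By the Lipschitz property, $\Psi(\varphi)$ is at most Sender's utility minus $\frac2\delta$ times the largest violation.

Conversely, take a valid scheme that satisfies the $m$ constraints, and relabel each signal by a grid point nearest to its posterior mean. This garbling is valid and has $\dev\le\eta$. Its $\Psi$-value is at least the original utility minus $(2+4/\delta)\eta\le\delta/2$. So Lemma~\ref{lem:hedge} with error $\delta/2$ gives $\Psi\ge\OPT-\delta$, and we conclude as in part~1.

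Finally, suppose that a valid scheme has slack $\zeta\in(0,1]$. Lower each $c_i$ by $\delta':=\delta\zeta/2$. Publicly switching to that scheme with probability $\delta/2$ shows that this lowers $\OPT$ by at most $\delta/2$. Now run the algorithm with error $\delta'$.
\end{proof}

\subsection{Applications}\label{sub:app}
Consider a second-price auction with $r\geq2$ bidders and values in $[0,1]$. The platform sends a public signal about the user's profile $\omega$, and the bidders bid their posterior expected values.

\begin{corollary}
Fix $\rho$ and $\delta$. A valid scheme whose welfare (alternatively, revenue) is within $\delta$ of the optimum over all valid schemes can be implemented:
\begin{enumerate}
\item In time $2^{\poly(\log n,\log r)}$, if the local constraints are ex post and the values are known functions $v_i(\omega)$.
\item In time $\poly(n)$, if $r$ is constant and bidder $i$ has value $v_i(\xi_i(\omega),t_i)$. Here $\xi_i(\omega)\in\{0,1\}$ indicates an arbitrary targeted set, the private types $t_i$ are independent of each other and of $\omega$, and expectations over the types can be evaluated.
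\end{enumerate}
\end{corollary}

\begin{proof}
For welfare in part~1, let signals name bidders and take $w(\omega,i):=v_i(\omega)$. Welfare is at least $\val_w$. Relabeling each signal of a valid scheme by its winner makes $\val_w$ equal to the original welfare. So Theorem~\ref{thm:qptas} applies.

For revenue, let signals be ordered pairs of distinct bidders, as in~\cite{EFGPT,BBX}, and take
\[
\Psi(\varphi):=\sum_{i\ne j}\min\big\{\E[\mathbf 1_{\{a=(i,j)\}}v_i(\omega)],\ \E[\mathbf 1_{\{a=(i,j)\}}v_j(\omega)]\big\}.
\]
Revenue is at least $\Psi$. Relabeling each signal by its two highest bidders makes $\Psi$ at least the original revenue. Apply Lemma~\ref{lem:hedge} with $B=1$.

In part~2, the expected highest and second-highest bids are $1$-Lipschitz functions of $\xi(q)\in[0,1]^r$. Apply part~2 of Theorem~\ref{thm:persuasion} with $m=0$.
\end{proof}

\section{Future Work}
Our exponents are large and do not match the lower bound. The main quantitative question is whether one algorithm achieves time $n^{\poly(\log N,1/\epsilon,1/\delta)}$ under pure differential privacy. A second direction is to find natural priors and payoffs for which polynomial time is possible when $\epsilon$ vanishes with $n$; Theorem~\ref{thm:lower} excludes this in general. Our analysis also relies on averaging over the prior, and it leaves open the complexity of maximizing the payoff in the worst state.

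\appendix
\section{Proof of Lemma~\ref{lem:packing}}\label{app:packing}
We replace the constraints by one smooth homogeneous potential. A multiplicative iteration keeps the potential below the objective value, and the average of its gradients certifies near-optimality.

\begin{proof}
Keep only the coordinates $i=(v,a)$ with $c_i>0$, and set all the others to zero. This does not change the maximum. Put
\[
C_v:=\max_ac_v(a),\qquad C:=\sum_vC_v,\qquad \nu_x:=\sum_{v:\kappa(x,v)>0}C_v,
\]
so that $\sum_x\nu_x\le DC$. Let $r$ be the smallest integer with $r\ge1/\beta$ and $(1+\beta)^r\ge\max\{D^2,N(N+1)/\beta\}$. Define
\[
P(y):=\sum_x\nu_x\Big(\sum_a\Big(\sum_v\big(\kappa(x,v)y_v(a)\big)^r\Big)^{1/r}\Big)^r,\qquad G_i(y):=\frac1r\frac{\partial P}{\partial y_i}(y).
\]
The function $P$ is convex, and
\begin{equation}\label{eq:sandwich}
\sum\nolimits_x\nu_xV_x(y)^r\le P(y)\le D\sum\nolimits_x\nu_xV_x(y)^r.
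\end{equation}
For $y$ positive on the kept coordinates and any $y'\ge0$, we use three facts.
\begin{enumerate}
\item[(a)] $G_i(y)\ge\nu_vy_i^{r-1}\ge c_iy_i^{r-1}$ for $i=(v,a)$. To see this, keep only the summand $x=v$.
\item[(b)] $P(y')\le\sum_iy_iG_i(y)(y_i'/y_i)^r$. Indeed, $s\mapsto(\sum_as_a^{1/r})^r$ is concave on the nonnegative orthant. So $P$ is concave and homogeneous of degree $1$ in the variables $y_i^r$, and (b) is its tangent inequality.
\item[(c)] $\langle G(y),y'\rangle\le P(y)^{1-1/r}P(y')^{1/r}$. This is the tangent inequality for $P^{1/r}$, which is convex and homogeneous of degree $1$ in $y$.
\end{enumerate}

Let $I:=\lceil r\ln(2N)/\ln(1+\beta)\rceil\ge r$, and iterate
\[
y_i^0:=\frac1{2N},\qquad y_i^{t+1}:=y_i^t\Big(\frac{c_i}{G_i(y^t)}\Big)^{1/r}\quad(0\le t<I).
\]
By (a), $(y_i^{t+1})^r\le y_i^t$, so all the coordinates stay in $(0,1]$. By (b), $P(y^{t+1})\le\langle c,y^t\rangle$. By~\eqref{eq:sandwich}, $P(y^0)\le D^2C2^{-r}\le C$. With $\bar y:=\frac1I\sum_{t<I}y^t$, we therefore have
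\begin{equation}\label{eq:avg}
P(\bar y)\le\frac1I\sum_{t<I}P(y^t)\le\langle c,\bar y\rangle+\beta C\le(N+1)C.
\end{equation}

Next, $\prod_{t<I}\big(G_i(y^t)/c_i\big)=(y_i^0/y_i^I)^r\ge(2N)^{-r}$. The AM--GM inequality gives
\[
\frac1I\sum_{t<I}G_i(y^t)\ge(2N)^{-r/I}c_i\ge\frac{c_i}{1+\beta}.
\]
Let $y^*$ be a maximizer over $X$. By~\eqref{eq:sandwich}, $P(y^*)\le D^2C\le(1+\beta)^rC$. By (c) and weighted AM--GM,
\[
\langle G(y^t),y^*\rangle\le(1+\beta)P(y^t)^{1-1/r}C^{1/r}\le(1+\beta)\big(P(y^t)+\beta C\big).
\]
Averaging over $t$ and using~\eqref{eq:avg},
\[
\langle c,y^*\rangle\le(1+\beta)^2\big(\langle c,\bar y\rangle+2\beta C\big).
\]

It remains to make $\bar y$ feasible. Call $x$ \emph{overloaded} if $V_x(\bar y)>1+\beta$. By~\eqref{eq:sandwich} and~\eqref{eq:avg}, the sum of $\nu_x$ over the overloaded states is at most $(N+1)C(1+\beta)^{-r}\le\beta C/N$. Set $\bar y_v$ to zero whenever $\kappa(x,v)>0$ for some overloaded $x$. Each such $v$ loses at most $NC_v$, so the total loss is at most $\beta C$. Divide the result by $1+\beta$ to obtain $\hat y\in X$. Since $\langle c,y^*\rangle\le C$,
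\[
\langle c,\hat y\rangle\ge\frac{\langle c,y^*\rangle}{(1+\beta)^3}-3\beta C\ge\langle c,y^*\rangle-6\beta C.
\]
Every update, including the final one, uses data within distance $2R$. It depends on $c$ only through ratios.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}
\begin{proof}
Suppose that the algorithm makes at most $Q$ calls. Put $M:=\binom nR$ and $q:=Q/M$. Given pairs $(x_1,a_1),\dots,(x_M,a_M)\in\Omega\times A$, let $p$ be the empirical distribution of the $x_i$. Let $w(x,a)=1$ if $(x,a)$ is one of the pairs, and $w(x,a)=0$ otherwise. The sampler draws a uniform index $i$ and returns $x_i$.

In the \emph{independent} instance, all the $x_i$ and $a_i$ are independent and uniform. The \emph{planted} instance is the same, except that $x_2$ is uniform among the $M$ points at distance $R$ from $x_1$.

The definition of $R$ gives $N/\delta\le12e^{\epsilon(R+1)}$ and $\epsilon(R+1)\ge1$. Since $R\le\sqrt n$, for large $n$ we have $M^2e^{-n/8}\le\delta$ and $Ne^{-\epsilon n/8}\le\delta$. By Hoeffding's inequality, with probability at least $1-\delta$ all distances between the points of the independent instance are at least $n/4$. In that event, consider the exponential mechanism~\cite{MT}
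\[
\varphi_x(a)\propto\exp\Big(-\frac\epsilon2\min\Big\{\frac n4,\ \min_{i:a_i=a}\dist(x,x_i)\Big\}\Big).
\]
It is valid and has value at least $1-Ne^{-\epsilon n/8}\geq1-\delta$. By symmetry among the indices, the algorithm run on $x_1$ in the independent instance outputs $a_1$ with probability at least $1-3\delta$.

Define a \emph{reference run} on input $x_1$, in which the oracles for $p$ and $w$ ignore the second pair. If the sampler draws index $2$, or the run attempts more than $Q$ calls, stop it and output a fixed signal. Let $o$ be its output. Given $x_1$, this run is independent of $(x_2,a_2)$.

In either instance, the true run agrees with the reference run unless the latter draws index $2$ or queries $x_2$. Each call does so with probability at most $1/M$. So the two outputs differ with probability at most $q$. The independent instance now shows that $\Pr[o\ne a_1]\le3\delta+q$. As $a_2$ is uniform and independent of $(o,a_1)$,
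\[
\Pr[o=a_2\ne a_1]\le\frac{3\delta+q}N,\qquad \Pr[o=a_1\ne a_2]\ge\frac{1-3\delta-q}2.
\]

Let $o_i$ be the true output on input $x_i$ in the planted instance. This instance is symmetric in the indices $1$ and $2$. Hence
\[
\Pr[o_1=a_2\ne a_1]\le\frac{3\delta}N+2q,\qquad \Pr[o_2=a_2\ne a_1]=\Pr[o_1=a_1\ne a_2]\ge\frac{1-3\delta-3q}2.
\]
By validity, the second probability is at most $e^{\epsilon R}$ times the first. Since $e^{\epsilon R}\le N/(12\delta)$, we get $0.485-1.5q\le0.25+2qe^{\epsilon R}$. Thus $q\ge e^{-\epsilon R}/15$. The theorem follows from $M\ge(n/R)^R$ and $\epsilon\le1$.
\end{proof}

\section{Proof of Lemma~\ref{lem:hedge}}\label{app:hedge}
\begin{proof}
We use the exponential weights algorithm. For any sequence of $T$ loss vectors in $[-B,B]^J$, its total loss exceeds that of each fixed coordinate by at most $B\sqrt{2T\ln J}$~\cite[Theorem~2.2]{CL}. Run one copy on each $\mathcal L_i$ for $T:=1+\lceil8h^2B^2\ln J/\delta^2\rceil$ rounds.

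In round $t$, let $\pi_i^t$ be the distribution held by copy $i$, and put $w_t:=\sum_i\E_{\ell\sim\pi_i^t}[\ell]$. Let $\varphi^t$ be the valid scheme that our algorithm implements for the payoff function $(w_t+B)/(2B)$, with error $\delta/(4B)$. If $\varphi^*$ maximizes $\Psi$ over the valid schemes, then
\[
\val_{w_t}(\varphi^t)\ge\val_{w_t}(\varphi^*)-\delta/2\ge\Psi(\varphi^*)-\delta/2.
\]
Sample $\omega_t\sim p$, draw $a_t\sim\varphi^t_{\omega_t}$, and give each function $\ell$ the loss $\ell(\omega_t,a_t)$.

None of this depends on the realized state $\omega$. After the last round, choose $t$ uniformly and output a signal drawn from $\varphi^t_\omega$. This implements the valid scheme $\bar\varphi:=\E[\frac1T\sum_t\varphi^t]$. For every fixed choice of $\ell_i\in\mathcal L_i$,
\[
\sum_i\val_{\ell_i}(\bar\varphi)=\E\Big[\frac1T\sum_{t,i}\ell_i(\omega_t,a_t)\Big]\ge\E\Big[\frac1T\sum_tw_t(\omega_t,a_t)\Big]-\frac\delta2\ge\Psi(\varphi^*)-\delta.
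\]
Minimizing over the $\ell_i$ gives $\Psi(\bar\varphi)\ge\Psi(\varphi^*)-\delta$.
\end{proof}
\end{document}
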